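# Existence and absence of electroweak hair on electrically charged black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static, spherically symmetric, electrically charged black holes with electroweak hair have recently been found numerically, for a Higgs boson much lighter than the observed one. We prove two theorems about the full nonlinear Einstein-Weinberg-Salam equations in this purely electric sector. Suppose first that $m_{\rm H}\ge m_{\rm W}$, $\sin^2\theta_{\rm W}\le 1/2$ and the gravitational coupling obeys $\kappa\le\sin^2\theta_{\rm W}/50$, as in the Standard Model. Then every regular black hole of finite energy is Reissner-Nordström, and there are no spherical electroweak balls or clouds. If instead $4\sin^2\theta_{\rm W}-1<\kappa<4\sin^2\theta_{\rm W}$, then hairy black holes exist for every sufficiently small Higgs mass. At the measured mixing angle this is the whole range $0\le\kappa<0.892$, which contains the physical strength of gravity.

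## 1 Introduction

The no-hair conjecture holds that an equilibrium black hole is fixed by its mass, angular momentum and charges. Many counterexamples are known, beginning with Yang-Mills and Yang-Mills-Higgs fields [1]. A sharper question is which of them survive when the fields and couplings are those observed in Nature. For magnetically charged black holes, the electroweak theory does support hair [2]. For electrically charged ones the question has remained open, even in spherical symmetry.

A candidate mechanism is resonance, in which the frequency of a charged field matches the electric potential of the horizon. It is known to produce scalar hair [3]. In the electroweak theory the charged field is the $W$ boson, and its condensates descend from the gauge-field solitons of Friedberg, Lee and Sirlin [4]. Such condensates were recently computed as electroweak balls in flat space [5] and as bosonic stars [6].

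Costa Filho [7] then constructed electrically charged black holes with resonant electroweak hair. These numerical solutions have the measured mixing angle, but $m_{\rm H}/m_{\rm W}\simeq0.16$ and $\kappa=0.98$, whereas the physical values are $m_{\rm H}/m_{\rm W}\simeq1.56$ and $\kappa\sim10^{-33}$. He also excluded linear spherical $W$ clouds on nonextremal Reissner-Nordström (RN) backgrounds. Herdeiro and Radu [8] computed nonlinear clouds on a fixed Schwarzschild background. The searches in [5, 8] found no solutions at the measured couplings, and the computation in [7] became harder as the Higgs mass increased. The linear result cannot settle the matter, because the known hairy solutions do not bifurcate from RN. To our knowledge, no existence proof is available either.

Here we show that this hair does not exist in the Standard Model, at any amplitude. We also prove that it exists, with full backreaction, when the Higgs boson is light enough and the other couplings keep their physical values.

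Section 2 recalls the model and Section 3 gives the ansatz and boundary conditions. The theorems are stated in Section 4 and discussed in Section 5. Appendix A lists the radial equations, and Appendices B and C contain the proofs.

## 2 The Einstein-Weinberg-Salam model

In the dimensionless conventions of [6, 7], the Lagrangian is

$$
\frac{R}{2\kappa}-\frac{W^a_{\mu\nu}W^{a\mu\nu}}{4g^2}-\frac{B_{\mu\nu}B^{\mu\nu}}{4g'^2}-(D_\mu\Psi)^\dagger D^\mu\Psi-\frac\beta8(\Psi^\dagger\Psi-1)^2 . \tag{2.1}
$$

Here $\Psi$ is the Higgs doublet, $g=\cos\theta_{\rm W}$, $g'=\sin\theta_{\rm W}$ and $e=gg'$, with $0<\theta_{\rm W}<\pi/2$. The masses are $m_{\rm W}=g/\sqrt2$ and $m_{\rm H}=\sqrt{\beta/2}$. In the unitary gauge $\Psi=(0,\phi)^T$, the vector fields are

$$
w=\frac{W^1+iW^2}{g},\qquad Z=B-W^3,\qquad A=\frac g{g'}B+\frac{g'}gW^3 .
$$

We measure lengths and times in units of $1/m_{\rm W}$ and write

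$$
s=\sin\theta_{\rm W},\qquad \tau=\tan^2\theta_{\rm W},\qquad h=m_{\rm H}/m_{\rm W}.
$$

The value $\kappa=0$ is allowed in the field equations and gives the probe limit.

## 3 Spherically symmetric ansatz

The null energy condition makes the areal radius $r$ monotonic outside the horizon, so we may take the metric to be

$$
-v\,dt^2+\frac{dr^2}{N}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad v=\sigma^2N,\qquad N=1-\frac{2m(r)}r .
$$

The matter ansatz is that of [7]:

$$
A=A_t\,dt,\qquad Z=Z_t\,dt,\qquad w=e^{-i\omega t}(w_t\,dt+iw_r\,dr),\qquad\phi=\phi(r),
$$

with real radial profiles and $A_t(\infty)=0$.

We pass to a static gauge with no radial connection. Put $\alpha=-g\int_r^\infty w_r\,dr$ and $n=e^{i\alpha}$, and define

$$
\Phi=\phi\,e^{i\alpha/2},\qquad \Omega=(\omega-eA_t+g^2Z_t-igw_t)\,n,\qquad b=\omega-eA_t-s^2Z_t . \tag{3.1}
$$

These variables remain regular at zeros of the Higgs field, which we allow. From now on $\phi=|\Phi|$, so that $\phi^2n=\Phi^2$.

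For complex numbers we write $z_1\cdot z_2=\mathrm{Re}\,\bar z_1z_2$ and $z_1\wedge z_2=\mathrm{Im}\,\bar z_1z_2$. The potentials form a vector $\mathbf X=(\Omega,b)\in\mathbb C\times\mathbb R$. On this space we use the inner product $\langle\,,\rangle$ with norm

$$
|\mathbf X|^2=|\Omega|^2+b^2/\tau .
$$

In particular $|(n,1)|=1/s$. Up to a constant factor, the energy density is the sum of

$$
K=4N|\Phi'|^2,\qquad P=\frac{\phi^2|\Omega-bn|^2}{v},\qquad U=h^2(1-\phi^2)^2,\qquad E=\frac{|\mathbf X'|^2}{\sigma^2}. \tag{3.2}
$$

We call a solution *regular* if $\sigma,N,\Phi,\mathbf X$ are $C^1$ on $[r_H,\infty)$, with $\sigma>0$ there and $N>0$ for $r>r_H$, and if the following boundary conditions hold. At infinity,

$$
\sigma\to1,\qquad\Phi\to1,\qquad\mathbf X\to\omega(1,1),\qquad\int^\infty r^2(K+P+U+E)\,dr<\infty . \tag{3.3}
$$

For a black hole, $r_H>0$ and

$$
N(r_H)=0,\qquad \mathbf X(r_H)=0 . \tag{3.4}
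$$

The second equation collects the horizon conditions $w_t=Z_t=0$ and the resonance condition $\omega=eA_t$ derived in [7]. For a soliton, $r_H=0$, $N(0)=1$, $\Phi'(0)=0$ and $\mathbf X'(0)=0$.

With $N_0=1-r_H/r$, the hairless solution is

$$
\Phi=\sigma=1,\qquad\Omega=b=\omega N_0,\qquad N=N_0\Big(1-\frac{\kappa\omega^2r_H}{4s^2r}\Big). \tag{3.5}
$$

This is RN. It reduces to a Coulomb field on Schwarzschild for $\kappa=0$, and to the vacuum for $r_H=0$.

## 4 Analytical results

### 4.1 Absence of hair in the Standard Model

**Theorem 1.** *Let $m_{\rm H}\ge m_{\rm W}$, $\sin^2\theta_{\rm W}\le1/2$ and $0\le\kappa\le\sin^2\theta_{\rm W}/50$. Then every regular solution, with any $r_H\ge0$ and any real $\omega$, is given by (3.5).*

The measured values $h\simeq1.56$, $s^2\simeq0.223$ and $\kappa\sim10^{-33}$ satisfy the hypotheses. Nothing is assumed about the amplitude, nodes or decay rate of the hair, and the horizon may be degenerate. The case $\kappa=0$ shows that the spherical balls of [5] and the spherical clouds of [8] have no counterparts at the measured couplings.

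The proof, in Appendix B, starts from a virial identity of the kind used for scalar hair [9, 10]. In flat space it reads

$$
\int r^2(K+3U-E-3P)\,dr=0,
$$

and the electric terms have the wrong sign. We compensate them with the Gauss law, tested against a field that follows the Higgs direction. The radial Yang-Mills equation controls the resulting cross terms. In the presence of a horizon, we first divide the potentials by a harmonic function to remove the Coulomb field. A concavity argument bounds the backreaction uniformly in the size of the black hole and of the hair.

### 4.2 Hairy black holes

**Theorem 2.** *Let $\kappa\ge0$ and $4\sin^2\theta_{\rm W}-1<\kappa<4\sin^2\theta_{\rm W}$. There are constants $c,r_0>0$, depending only on $\kappa$ and $\theta_{\rm W}$, such that whenever*

$$
0<r_H<r_0,\qquad 0<m_{\rm H}/m_{\rm W}\le c\,r_H ,
$$

*there is a regular black hole of horizon radius $r_H$ with $w_r\not\equiv0$. It is nonextremal, smooth up to the horizon, and has $0<|\omega|<1$. The fields $w_t$, $w_r$, $Z_t$ and $\phi-1$ decay exponentially.*

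Thus every $h<cr_0$ admits hairy black holes for a whole interval of horizon radii.

Both bounds on $\kappa$ have a physical meaning. Between slow $W$ bosons, Higgs exchange, gravity and Coulomb repulsion act with relative strengths $1/4$, $\kappa/4$ and $s^2$. The lower bound says that the net force is attractive within the range of the Higgs field. The upper bound says that the black hole (3.5) is still nonextremal at $\omega=1$.

The proof is in Appendix C. It uses the characterization of static black holes as extrema of the mass [11], together with a strict binding inequality as in the concentration-compactness method [12].

## 5 Further remarks

At the physical values of $\theta_{\rm W}$ and $\kappa$, the Higgs mass decides whether spherical electric hair exists. It exists for small $m_{\rm H}/m_{\rm W}$ and is absent for $m_{\rm H}\ge m_{\rm W}$. The observed Higgs boson lies in the second range.

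Several questions remain. We have not computed the constants in Theorem 2 or located the transition between the two regimes. The numerical solutions of [7], at $\kappa=0.98$, lie outside the range of Theorem 2. Theorem 1 does not cover the dark electroweak sectors with $\kappa\sim1$ considered in [6]. Some restriction on $\kappa$ is to be expected for its solitonic part, since stars with the measured mass ratios were found there. Finally, the dipolar and magnetic-type clouds of [8] fall outside our ansatz, and we have not studied dynamical stability.

## Appendix A: Equations of motion

In the variables (3.1), the matter equations are

$$
\frac1{\sigma r^2}\Big(\frac{r^2}\sigma\mathbf X'\Big)'=\frac{\phi^2}v\big(\Omega-bn,\ \tau(b-\Omega\cdot n)\big), \tag{A.1}
$$

$$
\frac4{\sigma r^2}(\sigma r^2N\Phi')'=2h^2(\phi^2-1)\Phi-\frac{(|\Omega|^2+b^2)\Phi-2b\Omega\bar\Phi}{v}, \tag{A.2}
$$

$$
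\Omega\wedge\Omega'=2v\,\Phi\wedge\Phi'=v\phi^2\alpha' . \tag{A.3}
$$

They are equivalent to those in Appendix A of [7]. Equation (A.1) contains the three temporal vector equations and (A.3) is the radial one. Equation (A.2) contains the Higgs equation and the Lorenz-like constraint. By (A.1) and (A.2), the quantity $(r^2/\sigma)(\Omega\wedge\Omega'-2v\,\Phi\wedge\Phi')$ is constant, so (A.3) follows from the conditions at $r_H$.

The independent Einstein equations are

$$
m'=\frac\kappa8r^2(K+P+U+E),\qquad\frac{\sigma'}\sigma=\frac{\kappa r}{4N}(K+P). \tag{A.4}
$$

Hence $\sigma$ is nondecreasing, $\sigma\le1$ and $v\le N\le N_0\le 1$. The radial pressure $\mathcal P=K+P-U-E$ obeys

$$
(\sigma\mathcal P)'=-\frac\sigma r\Big[4(K-E)+\frac{1-N}N(K+P)\Big]. \tag{A.5}
$$

We also use the harmonic coordinate

$$
I=\int_r^\infty\frac{\sigma}{r^2}\,dr,\qquad I_H=I(r_H),\qquad H=1-\frac I{I_H}.
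$$

For a soliton, $I_H=\infty$ and $H\equiv1$. An overdot denotes $d/dI$. Equation (A.4) gives $r^2v'/\sigma=2m\sigma+\kappa r^3\sigma\mathcal P/4$. Differentiating this relation, and using (A.1) for the second formula below, we obtain

$$
\ddot v=\frac\kappa2r^4(E+2P-U),\qquad\langle\mathbf X,\ddot{\mathbf X}\rangle=r^4P,\qquad|\dot{\mathbf X}|^2=r^4E . \tag{A.6}
$$

In particular, $|\mathbf X|$ is a convex function of $I$.

## Appendix B: Integral identities and proof of Theorem 1

Consider a regular solution under the hypotheses of Theorem 1, and set

$$
a=|\Omega|,\qquad\chi=s|\mathbf X|,\qquad\delta=\frac\kappa{2s^2}\le\frac1{100},\qquad\Delta=\delta(1-\chi^2).
$$

We assume $|\omega|\le1$ until Section B.4.

### B.1 Pointwise bounds

A nonnegative convex function on $(0,I_H)$ is nonincreasing if it vanishes at $I_H<\infty$, or if it is bounded and $I_H=\infty$. We use this fact repeatedly.

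**Lemma 1.** *One has $a\le|b|$ everywhere.*

*Proof.* Let $\mu=r^4\phi^2/v$. Equation (A.1) gives, in the sense of distributions,

$$
\frac{d^2a}{dI^2}\ge\mu(a-|b|),\qquad \frac{d^2|b|}{dI^2}\ge\tau\mu(|b|-a).
$$

Thus $\tau a+|b|$ is convex, and therefore nonincreasing.

Suppose that $(I_1,I_2)$ is a component of $\{a>|b|\}$. Write $\Omega\cdot n=a\cos\gamma$. Since $\tau\le1$, on this interval

$$
\ddot a\mp\ddot b\ge\mu\big[a(1\pm\tau\cos\gamma)-b(\cos\gamma\pm\tau)\big]\ge\mu a\big[1\pm\tau\cos\gamma-|\cos\gamma\pm\tau|\big]\ge0 .
$$

Using the symmetry $\mathbf X\to-\mathbf X$, assume $a=b$ at $I_1$. The positive convex function $a-b$ is then strictly increasing. It is bounded, so $I_2<\infty$, and $b=-a<0$ at $I_2$. The positive convex function $a+b$ vanishes at $I_2$, so it is decreasing. Consequently

$$
\tau a-b=\tfrac{1+\tau}2(a-b)-\tfrac{1-\tau}2(a+b)
$$

is strictly increasing. Near $I_2$ it equals $\tau a+|b|$, which is a contradiction. ∎

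**Lemma 2.** *With $\ell=rI/\sigma$ and $j=-I\dot v$,*

$$
a\le\chi\le H,\qquad1-\Delta\le\frac vH\le\frac1{1-\Delta},\qquad1\le\ell\le\frac1{1-\delta},\qquad j\ge1-v-\Delta . \tag{B.1}
$$

*Proof.* Since $\chi^2=s^2a^2+(1-s^2)b^2$, Lemma 1 gives $a\le\chi$. By convexity, $\chi$ is nonincreasing in $I$ and $\chi\le|\omega|H$.

Let $Y=v-\delta\chi^2$. By (A.6),

$$
\ddot Y=-\frac\kappa2r^4(E+U)\le0 .
$$

At $I=0$ we have $Y=1-\delta\omega^2\ge1-\delta$. Moreover, $Y$ vanishes at a horizon and is bounded for a soliton. Concavity gives $Y\ge(1-\delta)H$, whence $v\ge(1-\Delta)H$. It also gives $Y-I\dot Y\ge1-\delta$. As $\chi$ is nonincreasing,

$$
j\ge-I\dot Y\ge1-v-\Delta .
$$

For a black hole, differentiating $v\ge(1-\delta)H$ at the horizon yields

$$
\sigma(r_H)\,r_H^2I_HN'(r_H)\ge1-\delta .
$$

Both $I_H$ and $N'(r_H)$ are at most $1/r_H$, so $\sigma\ge1-\delta$ everywhere. For a soliton the same bound follows from $\sigma(0)^2=v(0)\ge1-\delta$. The bounds on $\ell$ now follow from $\sigma/r\le I\le1/r$.

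Finally, for a black hole, $1-\delta\le\sigma\le1$ implies

$$
\frac H{1-H}\ge(1-\delta)\frac{N_0}{1-N_0}.
$$

Therefore $v\le N_0\le H/[1-\delta(1-H)]\le H/(1-\Delta)$, where the last step uses $\chi^2\le H$. For a soliton, $v\le1=H$. ∎

### B.2 Two identities

Write $\mathbf X=H\mathbf y$ with $\mathbf y=(\xi,\eta)$, and put

$$
G=\frac{H^2|\mathbf y'|^2}{\sigma^2},\qquad\widetilde{\mathcal P}=K+P-U-G .
$$

Because $r^2H'/\sigma$ is constant, (A.1) becomes

$$
\Big(\frac{r^2H^2}\sigma\mathbf y'\Big)'=\sigma r^2\frac{H^2\phi^2}v\big(\xi-\eta n,\ \tau(\eta-\xi\cdot n)\big). \tag{B.2}
$$

The right side is $\sigma r^2/2$ times the $\mathbf y$-gradient of $P=H^2\phi^2|\xi-\eta n|^2/v$. Let $P_\Phi$ and $P_{\mathbf y}$ denote the parts of $P'$ that contain $\Phi'$ and $\mathbf y'$. Equations (A.2) and (B.2) give

$$
\begin{aligned}
K'&=-\Big(\frac4r+\frac{v'}v\Big)K+U'-P_\Phi,\\
G'&=-\Big(\frac4r+\frac{2H'}H\Big)G+P_{\mathbf y},\\
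P'&=\Big(\frac{2H'}H-\frac{v'}v\Big)P+P_\Phi+P_{\mathbf y}.
\end{aligned}
$$

Hence

$$
\widetilde{\mathcal P}'=-\frac4r(K-G)-\frac{v'}v(K+P)+\frac{2H'}H(G+P).
$$

The function $\mathcal V=-r^4vI\,\widetilde{\mathcal P}$ therefore satisfies the virial identity

$$
\frac{\mathcal V'}{\sigma r^2}=vK+c_UU-c_GG-c_PP, \tag{B.3}
$$

where

$$
c_U=(4\ell-1)v+j,\qquad c_G=\frac{2v}H-v-j,\qquad c_P=(4\ell-3)v+\frac{2v}H .
$$

By Lemma 2 and $v\le1$,

$$
c_U\ge(3-\delta)v,\qquad c_G\le\frac2{1-\Delta}-1+\Delta,\qquad c_P\le\frac6{1-\delta}-3 . \tag{B.4}
$$

For the second identity, let $f(\phi)$ be a Lipschitz function that vanishes near $\phi=0$, and define

$$
\mathcal G=\frac{r^2H^2}\sigma\big\langle\mathbf y',\ \mathbf y-\omega(fn,1)\big\rangle .
$$

This function is locally Lipschitz, and (B.2) gives almost everywhere

$$
\frac{\mathcal G'}{\sigma r^2}=G+P-\omega\frac{H^2}{\sigma^2}\,\xi'\cdot(fn)'+\omega\frac{H^2\phi^2}v(1-f)(\xi\cdot n-\eta). \tag{B.5}
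$$

It is a weighted variant of the positive identity in Appendix B.1 of [7].

### B.3 A positive combination

Take

$$
\nu=\frac{37}{10},\qquad\lambda=\frac\nu2-1=\frac{17}{20},\qquad f_1=\frac{2(\nu-1)}\nu=\frac{54}{37},
$$

$$
f(\phi)=\min\big\{1,\ \max\{0,\ 1-f_1(1-\phi)\}\big\}.
$$

This function has three properties:

$$
\frac\nu2\Big(\frac{df}{d\phi}\Big)^2\le4,\qquad\frac\nu2f^2\le\phi^2+\lambda\phi^4,\qquad0\le\nu\phi(1-f)\le(\nu-1)|1-\phi^2| . \tag{B.6}
$$

The first holds because $(\nu-1)^2=7.29\le2\nu$. The second holds because $1-f_1(1-\phi)$ is the tangent at $\phi=1$ to the convex function $[(\phi^2+\lambda\phi^4)/(1+\lambda)]^{1/2}$. The third follows from $2\phi(1-\phi)\le1-\phi^2$.

We now estimate the two cross terms in (B.5). The constraint (A.3) reads $v\phi^2\alpha'=H\,\Omega\wedge\xi'$, so

$$
vN\phi^4\alpha'^2\le a^2G\le\chi^2G .
$$

Put $S=vN|(fn)'|^2$. Since $K=N(4\phi'^2+\phi^2\alpha'^2)$ where $\phi>0$, the first two properties in (B.6) give

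$$
\frac\nu2S\le vK+\lambda\chi^2G .
$$

Therefore

$$
\nu\frac{H^2}{\sigma^2}|\xi'||(fn)'|\le\frac{\nu H}v\sqrt{GS}\le vK+\Big[\lambda\chi^2+\frac\nu{2(1-\Delta)^2}\Big]G . \tag{B.7}
$$

The third property gives

$$
\nu\frac{H^2\phi^2}v(1-f)|\xi-\eta n|=\frac{\nu H}{\sqrt v}\,\phi(1-f)\sqrt P\le\frac{\nu-1}{h(1-\delta)}\sqrt{vUP}. \tag{B.8}
$$

Add (B.3) to $\nu$ times (B.5) and insert (B.4), (B.7) and (B.8). The terms $vK$ cancel. For $0\le\Delta\le1/100$ we have $(1-\Delta)^{-1}\le1+1.02\Delta$ and $(1-\Delta)^{-2}\le1+2.04\Delta$. The coefficient of $G$ is thus

$$
\nu-c_G-\lambda\chi^2-\frac\nu{2(1-\Delta)^2}\ \ge\ \lambda(1-\chi^2)-7\Delta=(\lambda-7\delta)(1-\chi^2)\ge0 .
$$

With $h\ge1$ and $\delta\le1/100$, the remaining terms give

$$
\frac{(\mathcal V+\nu\mathcal G)'}{\sigma r^2}\ \ge\ 0.63\,P-2.73\sqrt{vUP}+2.99\,vU . \tag{B.9}
$$

The right side is positive definite in $(\sqrt P,\sqrt{vU})$, because $2.73^2<7.5<4\times0.63\times2.99$.

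It remains to check the boundary terms. Near $r_H$, the quantities $K,P,U,G$ and $\mathbf y$ are bounded, by regularity and $v\ge(1-\delta)H$. So $\mathcal V$ and $\mathcal G$ tend to zero there.

At infinity, (3.3) and the Cauchy-Schwarz inequality give $|\mathbf y-\omega(fn,1)|=o(r^{-1/2})$. Also $G\le2E+O(r^{-4})$, so $r^3(K+P+U+G)\to0$ along a sequence of radii tending to infinity. Along that sequence $\mathcal V$ and $\mathcal G$ tend to zero.

Integrating (B.9) now gives $P=U=0$. Then $\phi=1$ and $\ddot{\mathbf X}=0$, so $\mathbf X=\omega H(1,1)$. Equation (A.3) gives $\alpha'=0$, and (A.4) gives (3.5).

### B.4 Frequencies above the $W$ mass

By symmetry it suffices to treat $\omega>1$. For large $r$ put $\gamma=\alpha-\arg\Omega$, which tends to zero, and $J=\sigma r^2N\phi^2\alpha'$. Equations (A.1) and (A.3) give

$$
J'=-\mathcal Ar^2\sin\gamma,\qquad\gamma'=\frac{\mathcal BJ}{r^2},\qquad\mathcal A=\frac{\phi^2ab}{\sigma N},\qquad\mathcal B=\frac1{\sigma N\phi^2}-\frac\sigma{a^2}.
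$$

The coefficients $\mathcal A$ and $\mathcal B$ have the positive limits $\omega^2$ and $1-\omega^{-2}$. Their derivatives are integrable by (3.3) and (A.4). The function

$$
\mathcal W=\frac{\mathcal B}{\mathcal A}\frac{J^2}{r^2}+2r^2(1-\cos\gamma)+\frac{2J\gamma}{\mathcal Ar}
$$

is comparable to $J^2/r^2+r^2\gamma^2$ for large $r$. It is therefore integrable, by (3.3). Its derivative is

$$
\mathcal W'=\Big(\frac{\mathcal B}{\mathcal A}\Big)'\frac{J^2}{r^2}+2J\gamma\Big(\frac1{\mathcal Ar}\Big)'+2r\big[2(1-\cos\gamma)-\gamma\sin\gamma\big].
$$

The last bracket is nonnegative for $|\gamma|\le\pi$, so $\mathcal W'\ge-k(r)\mathcal W$ with $k$ integrable. If $\mathcal W$ were positive at one large radius, it would stay bounded away from zero and could not be integrable.

Hence $J=\gamma=0$ for large $r$. By uniqueness for (A.1) and (A.2), $\Omega$ and $\Phi$ are real everywhere. The function $z=\Omega-b$ then obeys $\ddot z=(1+\tau)\mu z$. So $z^2$ is convex and nonincreasing, and it vanishes at $I=0$. Thus $z=P=0$ and $r^4E$ is constant.

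What is left is a neutral scalar field, to which the argument of [10] applies. By (A.4) and (A.5),

$$
[\sigma(K-U)]'=-\frac{\sigma K}{rN}\Big(1+3N-\frac\kappa4r^2E\Big).
$$

For a black hole $\kappa r^2E/4\le2m'(r_H)\le1$, and for a soliton $E=0$. So $\sigma(K-U)$ is nonincreasing, and strictly decreasing where $K>0$. It is nonpositive at $r_H$ and tends to zero along a sequence at infinity. Hence $K=0$ and $\Phi=1$, which gives (3.5). This completes the proof of Theorem 1. ∎

## Appendix C: Variational construction and proof of Theorem 2

Fix $\kappa$ and $\theta_{\rm W}$ as in Theorem 2. Write $\epsilon=r_H$, and assume $\epsilon$ small and $h\le1$. Constants $C$ and all error terms are uniform in $\epsilon$, $h$ and the parameter $\omega_0$ introduced below. In this appendix $\pi$ denotes the Higgs momentum.

### C.1 The mass functional

The unknowns are $\Phi$, a complex function $\pi$, and an electric flux $\mathbf p=(p,p_b)\in\mathbb C\times\mathbb R$. They are subject to the Gauss law

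$$
p'=\Phi\pi,\qquad p_b'=-\tau\,\Phi\cdot\pi . \tag{C.1}
$$

Define

$$
\mathcal K=4r^2|\Phi'|^2+\frac{|\pi|^2}{r^2},\qquad\mathcal U=\frac{|\mathbf p|^2}{r^2}+r^2U .
$$

A *configuration* consists of $\Phi,\mathbf p\in H^1_{\rm loc}(\epsilon,\infty)$ and $\pi\in L^2_{\rm loc}(\epsilon,\infty)$ satisfying (C.1), $\Phi(\infty)=1$ and $\int(N_0\mathcal K+\mathcal U)\,dr<\infty$.

To keep the functional coercive we introduce a cutoff, which is removed in Section C.4. Put

$$
\vartheta_0=\frac12\Big(1-\frac\kappa{4s^2}\Big)>0 .
$$

Choose a smooth function $\vartheta\ge\vartheta_0/2$ with $0\le\vartheta'\le1$ and $\vartheta(y)=y$ for $y\ge\vartheta_0$. Define the enclosed energy $\mathcal E(r)$ by

$$
\mathcal E'=\Theta\mathcal K+\mathcal U,\qquad\mathcal E(\epsilon)=0,\qquad\Theta=N_0\,\vartheta(N/N_0),\qquad N=N_0-\frac{\kappa\mathcal E}{4r}. \tag{C.2}
$$

For $\mathcal E\ge0$ we have $\vartheta_0N_0/2\le\Theta\le N_0$, and $\Theta$ is nonincreasing in $\mathcal E$. So (C.2) has a solution by Carathéodory's theorem, and the solution is unique. Its limit $\mathcal E_\infty$ is comparable to $\int(N_0\mathcal K+\mathcal U)\,dr$. The Cauchy-Schwarz inequality gives

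$$
|\Phi-1|^2\le C\,\frac{\mathcal E_\infty}\epsilon\log\frac1{N_0}. \tag{C.3}
$$

Where $\phi>0$, the enclosed electric charge is proportional to $q=\langle\mathbf p,(n,1)\rangle$. It satisfies

$$
q'=\alpha'\,n\wedge p,\qquad2\phi\sqrt\Theta\,|q'|\le\mathcal E',\qquad|\mathbf p|^2\ge s^2q^2 . \tag{C.4}
$$

In particular, $Q=q(\infty)$ exists.

### C.2 A bound trial configuration

Take a nonzero real function $\psi\in C_c^\infty(1,2)$ and a number $L>2$. Put $\varrho(x)=\int_0^xx^2\psi^2\,dx$ and $\rho(r)=\epsilon\varrho(\epsilon r)$. Define

$$
\alpha'=\epsilon^2\psi(\epsilon r),\qquad\phi'=\frac\rho{4r^2}\,\mathbf 1_{\{r<L/\epsilon\}},\qquad q=\frac\epsilon{s^2}+\rho,
$$

$$
p=(s^2q+ir^2\alpha')\,n,\qquad p_b=s^2q,\qquad\pi=p'/\Phi ,
$$

with $\alpha(\infty)=0$ and $\phi(\infty)=1$. Since $q'=\rho'=r^2\alpha'^2$, the Gauss law (C.1) holds. Call the total charge $Q_0$.

One has $1-\phi=O(\epsilon^2)$, $\int r^2U\,dr=O(h^2\epsilon)$, and

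$$
\mathcal K=4r^2\phi'^2+\phi^2\rho'+\frac{|\pi|^2}{r^2},\qquad\mathcal U=\rho'+\frac{s^2q^2}{r^2}+r^2U .
$$

The function $\pi$ vanishes outside $1<\epsilon r<2$. In that range, with $x=\epsilon r$,

$$
|\pi|^2=\epsilon^2[\partial_x(x^2\psi)]^2+O(\epsilon^4).
$$

It follows that $\mathcal E_\infty=O(\epsilon)$, so $\Theta=N=1-O(\epsilon^2)$ in the same range. There (C.2) gives $\mathcal E\ge2\rho-O(\epsilon^3)$, and thus $\Theta\le1-\kappa\rho/(2r)+O(\epsilon^4)$. Using $\Theta\le1$ in the other terms,

$$
\mathcal E_\infty\le\int_\epsilon^\infty\Big[\rho'\Big(2+2(\phi-1)-\frac{\kappa\rho}{2r}\Big)+4r^2\phi'^2+\frac{|\pi|^2+s^2q^2}{r^2}\Big]dr+O(\epsilon^5+h^2\epsilon).
$$

Integration by parts yields

$$
\mathcal E_\infty\le2Q_0-\frac\epsilon{s^2}+\Gamma\epsilon^3+O(\epsilon^5+h^2\epsilon),
$$

$$
\Gamma=\int_0^\infty\frac{[\partial_x(x^2\psi)]^2+2\varrho}{x^2}\,dx+\Big(s^2-\frac\kappa4\Big)\int_0^\infty\frac{\varrho^2}{x^2}\,dx-\frac14\int_0^L\frac{\varrho^2}{x^2}\,dx .
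$$

Because $1+\kappa>4s^2$, the last two terms have a negative sum for large $L$. They are quartic in $\psi$, while the first is quadratic. Multiplying $\psi$ by a large constant therefore makes $\Gamma<0$.

Fix such $L$ and $\psi$. If $c$ and $\epsilon$ are small and $h\le c\epsilon$, then $\mathcal E_\infty<2Q_0-\epsilon/s^2$. We may thus choose $\omega_0\in(0,1)$ such that the trial configuration has

$$
\mathcal E_\infty<2\omega_0Q_0-\frac\epsilon{s^2}. \tag{C.5}
$$

### C.3 The minimizer and its equations

We minimize

$$
\mathcal F=\mathcal E_\infty+2\omega_0|Q-Q_0|
$$

over all configurations. Along a minimizing sequence, $\Phi_k$ and $\mathbf p_k$ are bounded in $H^1_{\rm loc}$ and $\pi_k$ is bounded in $L^2_{\rm loc}$. Pass to a subsequence that converges weakly in these spaces. Then $\Phi_k$ and $\mathbf p_k$ converge locally uniformly, and the limit is a configuration by lower semicontinuity and (C.3).

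By Helly's theorem we may assume $\mathcal E_k\to\bar{\mathcal E}$ pointwise, with $\bar{\mathcal E}$ nondecreasing. The factors $\Theta(r,\mathcal E_k)$ converge pointwise and boundedly. Weak lower semicontinuity then gives

$$
\bar{\mathcal E}(r_2)-\bar{\mathcal E}(r_1)\ge\int_{r_1}^{r_2}\big[\Theta(r,\bar{\mathcal E})\mathcal K+\mathcal U\big]dr\qquad(\epsilon\le r_1<r_2). \tag{C.6}
$$

This implies $\bar{\mathcal E}\ge\mathcal E$, where $\mathcal E$ is the enclosed energy of the limit. Indeed, suppose $\bar{\mathcal E}(r_2)<\mathcal E(r_2)$, and let $r_1$ be the last point before $r_2$ at which $\bar{\mathcal E}\ge\mathcal E$. On $(r_1,r_2)$ we have $\Theta(r,\bar{\mathcal E})\ge\Theta(r,\mathcal E)$, so (C.6) contradicts (C.2).

For large $R$, independent of $k$, we have $\phi_k\sqrt{\Theta_k}\ge\omega_0$ on $r\ge R$. By (C.4),

$$
\mathcal F_k\ge\mathcal E_k(R)+2\omega_0|q_k(R)-Q_0| .
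$$

Letting $k\to\infty$ and then $R\to\infty$ shows that the limit is a minimizer. By (C.5), it satisfies

$$
\mathcal E_\infty\le\mathcal F<2\omega_0Q_0-\frac\epsilon{s^2}\le C\epsilon . \tag{C.7}
$$

For this minimizer define

$$
\sigma=\exp\Big(-\frac\kappa4\int_r^\infty\vartheta'(N/N_0)\frac{\mathcal K}r\,dr\Big),\qquad\mathbf X=\int_\epsilon^r\frac{\sigma\mathbf p}{r^2}\,dr . \tag{C.8}
$$

Perturb $\Phi$ and $\pi$ by $\zeta$ times smooth compactly supported functions. Determine $\mathbf p$ from (C.1), with an arbitrary constant shift $\zeta\mathbf c$ near infinity. Then $Q$ changes by $\zeta\langle\mathbf c,(1,1)\rangle$.

The change of $\mathcal E$ obeys a linear equation with a nonpositive coefficient and a source of size $O(\zeta)$ in $L^1$. Its integrating factor tends to $\sigma$ as $\zeta\to0$. Dominated convergence gives, at $\zeta=0$,

$$
\partial_\zeta\mathcal E_\infty=\int\sigma\,(\Theta\,\partial_\zeta\mathcal K+\partial_\zeta\mathcal U)\,dr .
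$$

Minimality requires $|\partial_\zeta\mathcal E_\infty|\le2\omega_0|\partial_\zeta Q|$ for every such variation. Both derivatives are linear in the variation, so $\partial_\zeta\mathcal E_\infty=2\omega\,\partial_\zeta Q$ for some constant $\omega$ with $|\omega|\le\omega_0<1$.

Integrate the flux term by parts:

$$
\int\frac\sigma{r^2}\langle\mathbf p,\partial_\zeta\mathbf p\rangle\,dr=\langle\mathbf X(\infty),\mathbf c\rangle-\int\langle\mathbf X,\partial_\zeta\mathbf p'\rangle\,dr .
$$

The variations of $\mathbf c$, $\pi$ and $\Phi$ now give, in turn,

$$
\mathbf X(\infty)=\omega(1,1),\qquad\pi=\frac{r^2(\Omega\bar\Phi-b\Phi)}{\sigma\Theta}, \tag{C.9}
$$

$$
4(\sigma r^2\Theta\Phi')'=2h^2\sigma r^2(\phi^2-1)\Phi-\Omega\bar\pi+b\pi . \tag{C.10}
$$

Wherever $N>\vartheta_0N_0$, equations (C.1), (C.2) and (C.8)–(C.10) are exactly (A.1), (A.2) and (A.4), with $m=\epsilon/2+\kappa\mathcal E/8$. The resonance condition $\mathbf X(\epsilon)=0$ holds by (C.8).

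### C.4 Removing the cutoff

By (C.7) and (C.8), $\sigma(2\epsilon)\ge1/C$, so $\epsilon I_H\ge1/C$. Since

$$
\langle\mathbf X,\mathbf p'\rangle=\sigma\Theta|\pi|^2/r^2\ge0,
$$

the function $|\mathbf X|$ is still convex in $I$. As $\sigma$ is nondecreasing,

$$
s|\mathbf X|\le|\omega|H\le\frac{\sigma N_0}{\epsilon I_H}\le C\sigma N_0 . \tag{C.11}
$$

Thus $|\pi|\le Cr^2\phi$, and the right side of (C.10) is bounded by $C\sigma r^2(1+\phi^3)$. This bound is integrable at the horizon by (C.3).

It follows that $\sigma r^2\Theta\Phi'$ has a limit at the horizon. The limit is zero, since otherwise $\int N_0|\Phi'|^2\,dr$ would diverge. Therefore

$$
|\Phi'|\le\frac C{r^2N_0}\int_\epsilon^rr^2(1+\phi^3)\,dr .
$$

For $r\le2\epsilon$, (C.3) bounds this by $C\epsilon\,[1+\log^{3/2}(1/N_0)]$, which is integrable. For $r\ge2\epsilon$, (C.3) bounds $\phi$ directly. So $\phi\le C$ everywhere, and then

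$$
|\Phi'|\le Cr,\qquad|\pi|+|\mathbf p'|\le Cr^2 . \tag{C.12}
$$

Use (C.12) for $r\le\sqrt\epsilon$, and (C.3) and (C.7) for $r\ge\sqrt\epsilon$. This gives, on the whole exterior,

$$
1-\sigma\le C\sqrt\epsilon,\qquad|\Phi-1|\le C\epsilon^{1/4}. \tag{C.13}
$$

Differentiating (C.11) at the horizon now gives

$$
s|\mathbf p(\epsilon)|\le1/I_H=\epsilon(1+o(1))\qquad(\epsilon\to0).
$$

By (C.12), $s|\mathbf p|\le\epsilon(1+o(1))$ for all $r\le\sqrt\epsilon$. In that region $\mathcal E'\le s^{-2}+o(1)$, and hence

$$
\frac N{N_0}=1-\frac{\kappa\mathcal E}{4(r-\epsilon)}\ge2\vartheta_0-o(1).
$$

For $r\ge\sqrt\epsilon$, (C.7) gives $N/N_0\ge1-C\sqrt\epsilon$. So $N>\vartheta_0N_0$ throughout the exterior when $\epsilon$ is small. The minimizer solves the true field equations, and its horizon is nonextremal.

### C.5 Hair, smoothness and decay

By (C.13), $\phi>0$ everywhere. Suppose that $q$ were constant. Then (C.4) would give

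$$
\mathcal F\ge\frac{s^2Q^2}\epsilon+2\omega_0(Q_0-Q)\ge2\omega_0Q_0-\frac\epsilon{s^2},
$$

contrary to (C.7). Hence $q'=gw_r\,n\wedge p\not\equiv0$, so $w_r\not\equiv0$ and $\mathbf p\not\equiv0$. By (C.11), $\omega\ne0$.

The functions $\Phi,\mathbf p,\sigma$ are continuous up to the horizon. Suppose that they are $C^k$ there. The three functions $\mathbf X$, $r\sigma N$ and $4\sigma r^2N\Phi'$ vanish at $r=\epsilon$. Their derivatives are $\sigma\mathbf p/r^2$, $\sigma(1-\kappa\mathcal U/4)$ and the right side of (C.10). Averaging over $[\epsilon,r]$ preserves the class $C^k$. So $\mathbf X/(r-\epsilon)$, $N/(r-\epsilon)$, $\pi$ and $\Phi'$ are successively $C^k$, and $\Phi,\mathbf p,\sigma$ are $C^{k+1}$. By induction, the solution is smooth up to the horizon.

For the decay we use a standard consequence of the roughness of exponential dichotomies [13]. Consider a linear system whose matrix tends to a limit with no eigenvalue on the imaginary axis, and whose source decays exponentially. Every solution of at most polynomial growth then decays exponentially.

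Write $\Omega\bar n=\Omega_\parallel+i\Omega_\perp$ and $p\bar n/r^2=E_\parallel+iE_\perp$. Since $|\mathbf p|^2/r^2$ and its derivative are integrable, $\mathbf p/r^2\to0$. The field equations give

$$
\Omega_\perp'=\sigma E_\perp-\alpha'\Omega_\parallel,\qquad E_\perp'=\frac{\phi^2\Omega_\perp}{\sigma N}-\frac2rE_\perp-\alpha'E_\parallel,\qquad\alpha'=\frac{\sigma(\Omega_\parallel E_\perp-\Omega_\perp E_\parallel)}{v\phi^2}.
$$

This is a homogeneous linear system for $(\Omega_\perp,E_\perp)$, with limiting eigenvalues $\pm\sqrt{1-\omega^2}$. Hence $w_t=-\Omega_\perp/g$ and $w_r=\alpha'/g$ decay exponentially.

The pair $(Z_t,\,E_\parallel-p_b/r^2)$, where $Z_t=\Omega_\parallel-b$, obeys a linear system with limiting eigenvalues $\pm\sqrt{1+\tau}$ and source $\alpha'(\Omega_\perp,E_\perp)$. So $Z_t$ decays exponentially. Finally, $(\phi-1,\phi')$ obeys a system with limiting eigenvalues $\pm h$ and a source quadratic in $w_t,w_r,Z_t$. So $\phi-1$ decays exponentially as well. This completes the proof of Theorem 2. ∎

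## References

[1] M. S. Volkov and D. V. Gal'tsov, Phys. Rep. 319 (1999) 1; B. R. Greene, S. D. Mathur and C. M. O'Neill, Phys. Rev. D 47 (1993) 2242.

[2] Y. Bai and M. Korwar, JHEP 04 (2021) 119; R. Gervalle and M. S. Volkov, Phys. Rev. Lett. 133 (2024) 171402.

[3] C. Herdeiro and E. Radu, Eur. Phys. J. C 80 (2020) 390; J.-P. Hong, M. Suzuki and M. Yamada, Phys. Rev. Lett. 125 (2020) 111104.

[4] R. Friedberg, T. D. Lee and A. Sirlin, Nucl. Phys. B 115 (1976) 1.

[5] C. Herdeiro, J. Kunz, B. Kleihaus and E. Radu, *Electroweak balls: non-topological solitons in the Weinberg-Salam theory*, arXiv:2609.19293.

[6] E. dos Santos Costa Filho and R. Gervalle, *Bosonic stars with dark electroweak fields*, arXiv:2609.19273.

[7] E. dos Santos Costa Filho, *Electrically charged black holes with electroweak hair*, arXiv:2611.03800.

[8] C. Herdeiro and E. Radu, *Resonant electroweak clouds around Schwarzschild black holes*, arXiv:2611.03809.

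[9] M. Heusler and N. Straumann, Class. Quantum Grav. 9 (1992) 2177; M. Heusler, *No-hair theorems and black holes with hair*, arXiv:gr-qc/9610019.

[10] D. Sudarsky, Class. Quantum Grav. 12 (1995) 579; A. E. Mayo and J. D. Bekenstein, Phys. Rev. D 54 (1996) 5059.

[11] D. Sudarsky and R. M. Wald, Phys. Rev. D 46 (1992) 1453.

[12] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984) 109.

[13] W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Mathematics 629, Springer (1978).
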